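\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\calf}{\mathcal F}
\newcommand{\cale}{\mathcal E}
\newcommand{\calg}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\autf}{\Aut_\calf}
\newcommand{\outf}{\Out_\calf}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Exotic fusion systems over linear 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20. Secondary 20E42, 20D05, 55R35}
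\keywords{Fusion systems, exotic, Solomon's conjecture, groups of Lie type}

\begin{document}

\begin{abstract}
Fix $n$, and consider the finite $2$-groups which have a faithful $n$-dimensional representation in characteristic $2$. We prove that all but finitely many of the simple saturated fusion systems over these groups come from simple groups of Lie type in characteristic $2$. So in each dimension, Solomon's conjecture on exotic $2$-fusion systems has at most finitely many exceptions. More generally, each saturated fusion system over such a group with no nontrivial normal $2$-subgroup has a normal subsystem of bounded index which is a product of systems of Lie type.
\end{abstract}

\maketitle

A saturated fusion system over a finite $p$-group $S$ is a category of subgroups of $S$ and injective homomorphisms, subject to axioms modelled on the category $\calf_S(G)$ of conjugation maps in a finite group $G$ with Sylow $p$-subgroup $S$. It is \emph{realizable} if it is isomorphic to some $\calf_S(G)$, and \emph{exotic} if not. Many exotic systems are known at odd primes. At the prime $2$, the only known simple ones are the Benson--Solomon systems \cite{LO}, and Solomon's conjecture \cite[Conjecture 60.13]{SS} predicts that there are no others.

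Andersen, Oliver, and Ventura \cite{AOV1} introduced reduced and tame fusion systems in order to make a systematic search for exotic systems possible. Broto, M{\o}ller, Oliver, and Ruiz \cite{BMOR} later showed that all realizable systems are tame, and that each exotic system has an exotic component. What is left, then, is to find the simple exotic systems. For $p=2$, no new ones exist over groups of order at most $2^{10}$ \cite{AOV2,BGLB}, of sectional rank at most $4$ \cite{Ol}, or of nilpotency class $2$ \cite{vB2}. Van Beek \cite{vB1} has treated systems generated by the normalizers of two invariant essential subgroups, and Aschbacher's program \cite{A} deals with a large class of systems of component type.

Here, we filter the class of all finite $2$-groups by another invariant. The \emph{degree} of a finite $2$-group $S$ is the least $n$ such that $S$ embeds in $GL_n(k)$ for some field $k$ of characteristic $2$. Thus the groups of degree at most $n$ are arbitrary finite groups of unitriangular $n\times n$ matrices. Their orders and ranks are unbounded, and they include the Sylow $2$-subgroups of all groups of Lie type in characteristic $2$ whose rank is small compared to $n$. Our main theorem says that apart from finitely many exceptions, these groups of Lie type account for all simple fusion systems of a given degree.

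\begin{Th}\label{ThA}
For each $n$ there is $N$ with the following property. Each simple saturated fusion system over a $2$-group of degree at most $n$ and order greater than $N$ is the fusion system of a finite simple group of Lie type in characteristic $2$. In particular, up to isomorphism, only finitely many simple exotic fusion systems exist over $2$-groups of degree at most $n$.
\end{Th}

No assumption is made about essential subgroups, centralizers, or proper subsystems. Theorem \ref{ThA} follows from a structure theorem which does not require simplicity. It is an analogue for fusion systems of the theorem of Larsen and Pink \cite{LP} on finite linear groups, except that only the Sylow subgroup is assumed to be linear.

\begin{Th}\label{ThB}
For each $n$ there is $N$ with the following property. Let $\calf$ be a saturated fusion system over a $2$-group $S$ of degree at most $n$, with $O_2(\calf)=1$. Then $\calf$ has a normal subsystem $\calf_U(G)$, where $|S:U|\le N$, and where $G$ is a direct product (possibly trivial) of finite simple groups of Lie type in characteristic $2$.
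\end{Th}

Together with \cite{BMOR}, this gives a finiteness statement for the search proposed in \cite{AOV1}.

\begin{Th}\label{ThC}
For each $n$, there is a finite list of simple exotic fusion systems such that each exotic fusion system $\calf$ with $O_2(\calf)=1$ over a $2$-group of degree at most $n$ has a component on the list. This applies in particular when $\calf$ is reduced and exotic.
\end{Th}

These theorems are special to the prime $2$: for odd $p$, the systems of Clelland and Parker \cite{CP} form infinite exotic families of bounded degree. We do not prove Solomon's conjecture itself. The finite lists are not determined, and the proof gives no explicit value for $N$. The classification of finite simple groups is used to list the simple groups whose Sylow $2$-subgroups have bounded exponent, and through the results quoted from \cite{BMOR}.

We argue in an ultraproduct of counterexamples, where $S$ carries a Zariski topology. The plan resembles that used for groups of finite Morley rank of even type \cite{ABC}: find a connected component, push up, identify the rank two amalgams by the theorem of Delgado and Stellmacher \cite{DS}, and pass to a building. That buildings should be used to identify fusion systems was suggested by Onofrei \cite{On} and van Beek \cite{vB1}; see \cite{He} for an earlier use of pushing up and of \cite{DS} in this setting. There are three obstacles. Morphisms in $\calf$ need not be continuous, so the Zariski component of $S$ is of no direct use. The groups of rank one which we find do not come with a common Borel subgroup. And there is no ambient finite group, so one has to be constructed.

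Section \ref{s:back} contains background material and some lemmas on linear groups. A substitute for the connected component is found in Section \ref{s:U}, and the pushing up is done in Section \ref{s:push}. The Borel subgroup is constructed in Section \ref{s:nodes}, and the group $G$ in Section \ref{s:G}. The three theorems are proven in Section \ref{s:end}.

\tableofcontents

\section{Fusion systems and linear groups}\label{s:back}

\subsection{Background on fusion systems}

We follow the terminology of \cite{AKO}. For a saturated fusion system $\calf$ over a $2$-group $S$, let $\calf^{cr}$ be the set of subgroups which are centric, radical, and fully normalized. The following facts will be used throughout; see \cite[Part I and Theorem III.5.10]{AKO} and \cite[\S1.1]{AOV1}.

\begin{itemize}
\item[(F1)] Each morphism is a composite of restrictions of automorphisms of members of $\calf^{cr}$.
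\item[(F2)] If $P'$ is fully normalized and conjugate to $P$, then some $\chi\in\Hom_\calf(N_S(P),S)$ sends $P$ to $P'$.
\item[(F3)] Let $P$ be centric and radical, and assume $P$ normalizes $X\le S$. If $c_x\in O_2(\autf(P))$ for all $x\in N_X(P)$, then $X\le P$. Here $c_x\in O_2(\autf(P))$ whenever $x$ \emph{stabilizes} an $\autf(P)$-invariant normal series in $P$, that is, acts trivially on its factors.
\item[(F4)] Call $M$ a \emph{local group} if $C_M(O_2(M))\le O_2(M)$ and $M$ has a given Sylow $2$-subgroup $T\le S$ with $\calf_T(M)\subseteq\calf$. For $Q$ fully normalized, let $M(Q)$ be a model for the normalizer of $QC_S(Q)$ in $N_\calf(Q)$. This is a local group with Sylow subgroup $N_S(Q)$, in which $Q$ is normal, and which induces all of $\autf(Q)$ on $Q$.
\item[(F5)] If $P$ is centric, there are $P^*\in\calf^{cr}$ and $\chi\in\Hom_\calf(N_S(P),N_S(P^*))$ such that $\chi$ carries $N_\calf(P)$ into $N_\calf(P^*)$.
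\end{itemize}
For (F5), alternately apply (F2) and replace $P$ by $O_2(N_\calf(P))$.

\subsection{The ultraproduct}

Assume Theorem \ref{ThB} is false for some $n$. For each $\nu\ge1$, choose a fusion system $\calf_\nu$ over $S_\nu\le GL_n(k_\nu)$ which is a counterexample for $N=\nu$, with $k_\nu$ algebraically closed. Let $\calf$, $S$, and $k$ be their ultraproducts with respect to a nonprincipal ultrafilter. Thus $O_2(\calf)=1$. By \L o\'s's theorem, we reach a contradiction once we find a normal subsystem of $\calf$ of the required form over a subgroup of finite index in $S$.

Until the end of the proof of Theorem \ref{ThB}, all groups, subgroups, maps, modules, and fusion systems are \emph{internal}: they are ultraproducts of the corresponding objects. The groups are ultraproducts of finite groups, except for $GL_n(k)$ and the amalgamated product used in Section \ref{s:G}. Theorems about finite groups and fusion systems apply to them, as does induction on their orders, which are nonstandard integers. A group or number is \emph{finite} if it is bounded by a standard integer, and \emph{infinite} otherwise. Since $S$ is unipotent, it has finite class and finite exponent.

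We give $S$ the topology induced by the Zariski topology on $GL_n(k)$. It is noetherian, and closed sets are internal. So each $X\le S$ has a smallest relatively closed subgroup $X^\circ$ of finite index. The closure $\cl(P)$ of a subgroup is a subgroup. If $Y$ is a closed subgroup, then $N_S(Y)$ is closed, as is $\{x\mid [x,y]\in Y\}$ for each $y\in S$.

\begin{Lem}\label{l:closed}
The following hold for $P\le S$, and also with any subgroup of $S$ in place of $S$.
\begin{itemize}
\item[(a)] For each $j$, $Z_j(\cl(P))$ is closed and meets $P$ in $Z_j(P)$. Each element of $N_{\cl(P)}(P)$ stabilizes the upper central series of $P$. If $P$ is centric and radical in a saturated fusion system over $S$, then $P$ is closed.
\item[(b)] If $P$ is closed and $N_S(P)/P$ is finite, then $|S:P|$ is finite.
\end{itemize}
\end{Lem}

\begin{proof}
\textbf{(a) } An identity $[z,x_1,\dots,x_j]=1$ which holds for all $x_i\in P$ holds for all $x_i\in\cl(P)$. This proves the first statement. If $x\in N_{\cl(P)}(P)$, then $[Z_j(P),x]\le P\cap Z_{j-1}(\cl(P))=Z_{j-1}(P)$. The last statement now follows from (F3).

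\textbf{(b) } Set $Z_j=Z_j(S)$, and assume inductively that $Z_{j-1}^\circ\le P$. For $y\in S$, the set of $x\in Z_j$ with $[x,y]\in Z_{j-1}^\circ$ is a closed subgroup of finite index in $Z_j$. Hence $[Z_j^\circ,S]\le Z_{j-1}^\circ\le P$, so $Z_j^\circ$ normalizes $P$. Then $Z_j^\circ\cap P$ is closed and of finite index in $Z_j^\circ$, and thus $Z_j^\circ\le P$. After finitely many steps, $S^\circ\le P$.
\end{proof}

\subsection{Groups of Lie type}

A group $X$ is of \emph{large Lie type} if it is a central product of finitely many (possibly no) quasisimple groups of Lie type, each of finite rank over an infinite field of characteristic $2$. Fix a Sylow $2$-subgroup $T$ and a Cartan subgroup $H\le N_X(T)$. By a \emph{parabolic} of $X$ we mean $O^{2'}(Y)$ for a parabolic subgroup $Y\ge T$; it is \emph{minimal} if $Y$ has rank one. Since the fields are large, the following standard facts hold without exception \cite[Chapter 2, \S3.1, \S6.1]{GLS}.

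\begin{itemize}
\item[(L1)] The Schur multiplier of $X$ has odd order.
\item[(L2)] Each overgroup of $T$ generated by $2$-elements is a parabolic. The minimal parabolics $L$ generate $X$, their fusion systems generate $\calf_T(X)$, and $T/\Phi(T)$ is the direct sum of the groups $T/O_2(L)\Phi(T)$.
\item[(L3)] (Borel--Tits) For each $2$-subgroup $R$, there is a parabolic subgroup $Y\ge N_X(R)$ with $R\le O_2(Y)$. If $R=O_2(N_X(R))$, then $R=O_2(Y)$.
\item[(L4)] No nontrivial finite subgroup of $T$ is $H$-invariant, and $C_T(H)=1$. An automorphism which normalizes $T$ and centralizes $TH/T$ is inner-diagonal.
\end{itemize}

A \emph{rank one group} is a group $L$ whose Sylow $2$-subgroup $T$ has finite class and exponent, and such that for $P=O_2(L)$, the quotient $L/P$ is $SL_2(q)$, $Sz(q)$, $SU_3(q)$, or $PSU_3(q)$ with $q=2^r$ infinite. Let $H$ be a complement to $T$ in $N_L(T)$, and set $V=T/P\Phi(T)$. The group $H$ is cyclic. It has a subgroup $D\cong\F_q^\times$ which is inverted by the Weyl group, and which acts on the $\F_q$-space $V$ by scalar multiplication. A subgroup of index $m$ in $H$ or $D$ has \emph{small index} if $(\log m)/r$ is infinitesimal. Subgroups of small index in $H$ act irreducibly on $V$.

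The \emph{weights} of $D_0\le D$ on a $2$-group are the characters which occur in its composition factors, after extending scalars to $k$. We identify the character group of $D$ with $\mathbb Z/(q-1)$, so that the weights on $V$ are the powers of $2$. A character of $D_0$ is \emph{positive} if it is the restriction of a finite, nonempty sum of powers of $2$. If all weights on the Frattini quotient of a $2$-group of finite class and exponent are positive, then so are all weights on the group.

\begin{Lem}\label{l:wt}
Let $L$ be a rank one group, and let $D_0\le D$ have small index.
\begin{itemize}
\item[(a)] The trivial character of $D_0$ is not positive. Among the $D_0$-invariant subgroups $N\nsg T$ such that all weights on $T/N$ are positive, $P$ is the smallest.
\item[(b)] The group $R=T\cap O^2(L)$ satisfies $R=[R,D_0]$.
\end{itemize}
\end{Lem}

\begin{proof}
Set $m=|D:D_0|$. A sum of $s$ powers of $2$ is represented modulo $q-1$ by a nonzero string of $r$ binary digits with at most $s$ ones. Multiplication by $2$ rotates the string. After moving the longest run of zeros to the top, we get an integer $\sigma$ with $0<m\sigma<q-1$. So the sum is nontrivial on $D_0$.

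Let $W$ be an irreducible $k[L/P]$-module with $[W,T;c]=0$ for some finite $c$. Then $C_W(T)$ and $W/[W,T]$ are lines, with opposite weights $\mu$ and $-\mu$ \cite[\S2.8]{GLS}. The last nonzero term $[W,T;j]$ is $C_W(T)$, and is a quotient of $V^{\otimes j}\otimes W/[W,T]$. Thus $2\mu$ is a sum of $j$ powers of $2$. It follows that
\begin{equation}\label{e:mu}
\mu\text{ is positive unless $W$ is the trivial module.}
\end{equation}

\textbf{(a) } All weights on $T/P$ are positive. Assume the same holds for $T/N$, and that $P\nleq N$. The first term not contained in $N$ of an $L$-chief series in $P$ yields a nontrivial $TD_0$-quotient of a chief factor which is a section of $T/N$. So some weight on $T/N$ has the form $-\mu$, where $\mu$ is positive or zero. But then $0$ is positive, a contradiction.

\textbf{(b) } Set $K=O^2(L)$ and $O=O_2(K)$, and let $\varphi\colon R\to\F_2$ be a $D_0$-invariant homomorphism. We must show $\varphi=0$. Let $\operatorname{Tr}$ be the trace from $RD_0$ to $K$ on $\Hom(O,\F_2)$, and set $\psi=\varphi|_O-\operatorname{Tr}(\varphi|_O)$. Then $\psi$ is fixed by $RD_0$, and $\operatorname{Tr}(\psi)=0$ since $|K:RD_0|$ is odd. If $\psi\ne0$, then it has nonzero image in an irreducible quotient of the module it generates. That quotient is trivial by \eqref{e:mu}, which is impossible since $\operatorname{Tr}(\psi)=0$. So $\varphi|_O$ is $K$-invariant. Since $O=[O,K]$ by (L1), $\varphi$ factors through $R/O$. All weights there are positive, so $\varphi=0$.
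\end{proof}

\subsection{Linear groups with finite Sylow 2-subgroups}

By the classification of finite simple groups, a simple group whose Sylow $2$-subgroups have finite exponent is finite or of Lie type of finite rank. If its Sylow $2$-subgroups are infinite, it is of large Lie type. If they are finite and the group is not, its characteristic is odd.

\begin{Lem}\label{l:prim}
For each finite $s$ there is a finite $C$ such that the following hold. Let $G\le GL(W)$ be irreducible and primitive over $k$, with Sylow $2$-subgroups of order at most $s$, and set $e=\dim W$. Then $|G/Z(G)|\le\exp(C\log^2e)$, and $\dim[W,y]\ge e/C$ for all $1\ne y\in G$.
\end{Lem}

\begin{proof}
Normal subgroups of $G$ act homogeneously, and abelian ones consist of scalars. So the Fitting subgroup $F$ has odd order and class at most $2$, and $|F:Z(G)|\le e^2$. There are at most $\log_2s$ components. Each has bounded order, or is of Lie type of bounded rank in odd characteristic, and then has order bounded by a fixed power of $e$ \cite{LS}. So $f=|F^*(G):Z(G)|$ is bounded by a fixed power of $e$. The group $G/Z(G)$ embeds in the group of automorphisms of $F^*(G)$ which fix $Z(G)$, and this has order at most $f^{1+\log_2f}$.

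A nonscalar element $y$ does not centralize $F^*(G)$. If $1\ne x=[g,y]$ with $g\in F$, then either $x$ is a scalar, or $x$ is conjugate to $zx$ for at least three scalars $z$. So $2e/3\le\dim[W,x]\le2\dim[W,y]$. Otherwise, some $x=[g',[g,y]]$ is a noncentral element of a component $L$, and $\dim[W,x]\le4\dim[W,y]$. A bounded number of conjugates of $x$ generate $L$ \cite{GS}, and $W=[W,L]$ since $L$ acts homogeneously.
\end{proof}

\begin{Lem}\label{l:lin}
Let $G$ be a group with finite Sylow $2$-subgroups. Let $V$ be an $\F_2G$-module of dimension $d$ such that $C_G(V)$ is a $2$-group.
\begin{itemize}
\item[(a)] If $G$ is generated by a normal subset of $2$-elements $y$ with $\dim[V,y]$ finite, then $G$ is finite.
\item[(b)] If $d$ is infinite, then $G$ has an abelian normal subgroup $A_0$ such that each element of $G/A_0$ has order $2^{\varepsilon d}$ with $\varepsilon$ infinitesimal.
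\end{itemize}
\end{Lem}

\begin{proof}
Let $V_j$ be the composition factors of $k\otimes V$. The kernel of the action on $\bigoplus V_j$ is the finite group $O_2(G)$. Write each $V_j$ as a sum of blocks permuted transitively by $G$, where the stabilizer of a block $W_j$ induces a primitive group $G_j$ on it. Set $e_j=\dim W_j$.

\textbf{(a) } The generators form finitely many conjugacy classes, so only finitely many $V_j$ are nontrivial. If such a $V_j$ has one block, then $e_j$ is finite by Lemma \ref{l:prim}. Otherwise some generator $y$ moves a block. Then $e_j$ is finite and $y$ moves only finitely many blocks. If there were infinitely many blocks, transitivity would give arbitrarily many conjugates of $y$ with disjoint supports, and these would generate arbitrarily large $2$-groups of permutations. So $\dim V_j$ is finite in all cases. Hence the nontrivial composition factors of $V$ have finite total dimension, and $G$ is finite.

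\textbf{(b) } Let $A_1\nsg G$ consist of the elements which act by a scalar on every block. Then $A_1/O_2(G)$ is abelian of odd order, so $A_0=O_{2'}(C_{A_1}(O_2(G)))$ is abelian and of finite index in $A_1$. A permutation of at most $d$ points has order $\exp(O(\sqrt{d\log d}))$ by Landau's theorem. So it remains to bound the least common multiple of the numbers $f_j=|G_j/Z(G_j)|$. Those with $f_j\le\sqrt d$ divide $\lfloor\sqrt d\rfloor!$. For the others, $e_j$ is infinite and $(\log f_j)/e_j$ is infinitesimal, by Lemma \ref{l:prim}. Since $\sum e_j\le d$, their product is $2^{\varepsilon d}$ with $\varepsilon$ infinitesimal.
\end{proof}

\section{Morphisms between subgroups of finite index}\label{s:U}

We show here that all morphisms between subgroups of finite index normalize one and the same subgroup $U$ of finite index. The first lemma does not use the topology.

\begin{Lem}\label{l:series}
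Let $\cale$ be a saturated fusion system over a $2$-group $T$. Assume there is a finite series $1=Y_0\le\cdots\le Y_c=T$ of strongly closed subgroups which is stabilized by a subgroup of finite index. Then $|T:O_2(\cale)|$ is finite.
\end{Lem}

\begin{proof}
Set $Y=Y_1$. By induction on $c$, $M/Y=O_2(\cale/Y)$ has finite index in $T/Y$. So $C=C_M(Y)$ has finite index in $T$. If $D\in\cale^{cr}$ and $x\in N_C(D)$, then $c_x$ centralizes $D\cap Y$, and induces an element of $O_2(\Aut_{\cale/Y}(DY/Y))$. Hence $c_x\in O_2(\Aut_\cale(D))$, and $C\le D$ by (F3).

There are finitely many subgroups $P$ with $C\le P\le YC$. For each of them, let $L_P\le\Aut_\cale(P)$ be generated by all $2$-elements which centralize $P/(P\cap Y)$ and fix a subgroup of index at most $|T:C|$. By Lemma \ref{l:lin}(a), applied to $P/\Phi(P)$, the image of $L_P$ in $\Out(P)$ is finite. Let $L_0$ be generated by finitely many of the given generators, and have the same image. Set $I=\Aut_{P\cap Y}(P)\le L_P$. Since $[\Inn(P),L_P]\le I$, the subgroup $L_0I$ is normal in $L_P$, and the quotient is a $2$-group. As $I$ fixes $C$, it follows that $O^2(L_P)$ fixes a subgroup of finite index. Thus
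\[ X=\bigcap_P C_C(O^2(L_P)) \]
has finite index in $T$. It is invariant under $\Aut_\cale(YC)$, because that group preserves $Y$ and $C=C_{YC}(Y)$.

We claim that $X$ is $\Aut_\cale(D)$-invariant for each $D\in\cale^{cr}$; then $X\nsg\cale$ by (F1). We use downward induction on $|D|$. If $Y\le D$, then $\Aut_\cale(D)$ preserves $Y$ and $C=C_{M\cap D}(Y)$, and hence preserves $X$. Otherwise $N_Y(D)\nleq D$. Let $L$ be the normal closure of $\Aut_Y(D)$ in $\Aut_\cale(D)$. It centralizes $D/(D\cap Y)$, so it normalizes $P=C(D\cap Y)$, and its restriction to $P$ lies in $L_P$. So $O^2(L)$ fixes $X$. By the Frattini argument, $\Aut_\cale(D)$ is generated by $O^2(L)$ and the normalizer of $L\cap\Aut_T(D)$. Elements of this normalizer extend to $DN_Y(D)>D$, and hence preserve $X$ by (F1) and induction.
\end{proof}

\begin{Prop}\label{p:U}
There is a subgroup $U\nsg S$ of finite index such that each $\varphi\in\Hom_\calf(P,S)$ with $|S:P|$ finite extends to a morphism on $PU$ which sends $U$ to itself.
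\end{Prop}

\begin{proof}
Let $\mathcal H$ be the set of subgroups of index at most $|S:S^\circ|$, and let $\cale\subseteq\calf$ be generated by the morphisms between members of $\mathcal H$. Members of $\calf^{cr}$ of finite index are closed, and hence lie in $\mathcal H$. So by (F1), $\cale$ contains each morphism whose domain has finite index.

Set $Y_0=1$ and $Y_j/Y_{j-1}=C_{S/Y_{j-1}}(S^\circ)$. These are closed normal subgroups, and $Y_j\ge Z_j(S)$. Since centralizers modulo $Y_{j-1}$ are closed, $y\in Y_j$ exactly when the conjugacy class of $y$ modulo $Y_{j-1}$ is finite. If $y\in P$ and $|S:P|$ is finite, this can be tested in $P/(P\cap Y_{j-1})$. So by induction, each $Y_j$ is strongly closed in $\cale$.

The saturation axioms hold in $\cale$ for members of $\mathcal H$. If $P\notin\mathcal H$ is $\cale$-centric, then $S^\circ\nleq P$, so there is $x\in N_{S^\circ}(P)\smallsetminus P$. It stabilizes the series $(P\cap Y_j)$, and hence gives a nontrivial element of $\Out_S(P)\cap O_2(\Out_\cale(P))$. These are the hypotheses of the saturation criterion \cite[Theorem 2.2]{BCGLO}, so $\cale$ is saturated. By Lemma \ref{l:series}, we can take $U=O_2(\cale)$.
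\end{proof}

We fix this subgroup $U$ from now on, and set $A=\autf(U)$. The Sylow $2$-subgroups of $\outf(U)$ are finite.

\section{Local groups and pushing up}\label{s:push}

\subsection{The structure of local groups}

\begin{Prop}\label{p:str}
Fix $P\le S$ and $M\le\autf(P)$, and set $\bar M=M/O_2(M)$.
\begin{itemize}
\item[(a)] There is $X\nsg\bar M$ of large Lie type such that $\bar M/X$ has finite Sylow $2$-subgroups.
\item[(b)] If $K\le\bar M$ is a quasisimple rank one group, and its Sylow $2$-subgroup has finite index in one of $\bar M$, then $K=X$.
\end{itemize}
\end{Prop}

\begin{proof}
\textbf{(a) } We first claim that if a $2$-subgroup $Y\le\bar M$ normalizes a subgroup $O$ of odd order, then $Y/C_Y(O)$ is finite. Assume otherwise. Since $Y$ has finite exponent, we can assume $Y/C_Y(O)$ is infinite and elementary abelian. Lift $O$ to a subgroup of odd order in $M$, and $Y$ to a $2$-subgroup which normalizes it. After replacing $P$ by a conjugate, we can assume $Y\le\Aut_S(P)$; we then replace $Y$ by its preimage in $N_S(P)$.

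Some $t\in Y^\circ$ acts nontrivially on $O$. By coprime action, there is $Y_1$ of index $2$ in $Y$ such that $t$ inverts an element $1\ne x\in C_O(Y_1)$. Choose $V=Z_j(P)/Z_{j-1}(P)$ on which $x$ acts nontrivially. Then $x$ acts without fixed points on the nontrivial group $C_{[V,x]}(Y_1)$, so this group contains an element $v$ which is moved by $t$. Thus $C_Y(v)=Y_1$. This subgroup is closed in $Y$ by Lemma \ref{l:closed}(a), so it contains $Y^\circ$. This is a contradiction, and proves the claim.

By the Baer--Suzuki theorem, each component of $\bar M$ contains a $2$-element which acts nontrivially on a subgroup of odd order. So by the claim, $\bar M$ has finitely many components. Let $X$ be the product of those with infinite Sylow $2$-subgroups; it is of large Lie type. Let $T$ be a Sylow $2$-subgroup of $\bar M$. Its image in the outer automorphism group of a component has finite rank and exponent, and so is finite. Hence, using the claim again, a subgroup of finite index in $T$ centralizes $F(\bar M)$ and the components outside $X$, and induces inner automorphisms on $X$. This subgroup lies in $X$.

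\textbf{(b) } Clearly $K\le X$. Let $R$ be a Sylow $2$-subgroup of $K$, with $D\le N_K(R)$ as in Lemma \ref{l:wt}. By (L3), and since $R$ has finite index in a Sylow subgroup of $X$, $N_X(R)$ lies in a Borel subgroup $TH$, where we can take $D\le H$. A subgroup $D_0$ of finite index in $D$ fixes each coset in $T/R$, so $T=C_T(D_0)R$. Also $C_R(D_0)=1$ by Lemma \ref{l:wt}(a). So $C_T(D_0)$ is finite and $H$-invariant, and is trivial by (L4). Thus $R=T$, and $K=X$ by (L2).
\end{proof}

Let $M$ be a local group with Sylow subgroup $T$, and set $Q=O_2(M)$. Proposition \ref{p:str} applies to $M/Q\cong\Out_M(Q)$. Let $M^0$ be $O^2$ of the preimage of $X$ in $M$, and set $T_0=Q(T\cap M^0)$. Then $M^0$ is perfect, $|T:T_0|$ is finite, and $M=M^0N_M(T_0)$. By the \emph{minimal parabolics} of $M$ we mean the preimages of those of $X$. They are rank one local groups with Sylow subgroup $T_0$. We have
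\begin{equation}\label{e:T0}
O_2(N_M(T_0))=T_0.
\end{equation}
Indeed, this group centralizes a Cartan subgroup of $X$ modulo $T_0$, so by (L4) it lies in $T_0C$, where $C=C_M(X)$. Since $C\le N_M(T_0)$, it meets $C$ in a subgroup of $O_2(C)=Q$.

\begin{Lem}\label{l:uniq}
Let $L$ be a rank one local group with Sylow subgroup $T$, and set $P=O_2(L)$. Assume $|N_S(P')|/|T|$ is finite for each conjugate $P'$ of $P$. Then $\Aut_L(P)$ is normal in $\autf(P)$ and depends only on $P$.
\end{Lem}

\begin{proof}
The group $O=O_2(\outf(P))$ is finite, and so is centralized by $\Out_L(P)\cong L/P$. By Proposition \ref{p:str}(b), $O\times\Out_L(P)$ is the preimage of $X$, and $\Out_L(P)$ is $O^2$ of this preimage.
\end{proof}

\begin{Prop}\label{p:MU}
Let $M$ be a local group whose Sylow subgroup $T$ has finite index in $S$ and contains $N_U(O_2(M))$. Then $U\le T$, and $M^U=M^0U$ is a normal subgroup of $M$ with Sylow subgroup $U$. It is a local group, and $M^U/O_2(M^U)$ is of large Lie type.
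\end{Prop}

\begin{proof}
Set $Q=O_2(M)$, and let $H$ be a complement to $T_0$ in $N_{M^0Q}(T_0)$.

We first show that $T\cap M^0\le U$. Let $L$ be a minimal parabolic, and set $K=O^2(L)$. By Proposition \ref{p:U}, $H$ acts on the finite group $T_0/(T_0\cap U)$, so a subgroup of finite index acts trivially. Hence $K\cap T_0\le U$ by Lemma \ref{l:wt}(b). In particular $[Q,K]\le U$. These groups $K$ generate $M^0$, so $M^0$ centralizes $Q/(Q\cap U)$, and $M^0\cap Q\le U$ by (L1). The groups $K\cap T_0$ generate $T_0$ modulo $Q$ by (L2). Thus $T\cap M^0\le U$.

Next set $N=N_U(T_0)$. By Proposition \ref{p:U}, each element of $\autf(T_0)$ extends to an automorphism of $T_0N$ which normalizes $N$. Lift $\Aut_H(T_0)$ to a subgroup of odd order in $\autf(T_0N)$. A subgroup $H_0$ of finite index in it centralizes $T_0N/T_0$, and so $T_0N=T_0C_{T_0N}(H_0)$. Let $u\in C_{T_0N}(H_0)$. For each minimal parabolic $L$, $u$ normalizes $O_2(L)$ by Lemma \ref{l:wt}(a), and then normalizes $\Aut_L(O_2(L))$ by Lemma \ref{l:uniq}. Since $Q$ is the largest subgroup of $T_0$ normal in all of the $L$, $u$ normalizes $Q$. Hence $N\le N_U(Q)\le T$.

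Now $N_M(T_0)$ normalizes $\Aut_N(T_0)$, and $C_M(T_0)\le T_0$. So $T_0N\nsg N_M(T_0)$, and $N\le T_0$ by \eqref{e:T0}. This implies $U\le T_0$. Thus $U$ is a Sylow subgroup of $M^0U$, and is normalized by $N_M(T_0)$, so $M^0U\nsg M$. A normal subgroup of $M$ contains the centralizer of its own $O_2$, and $M^0U/(Q\cap U)\cong M^0Q/Q$.
\end{proof}

\subsection{A criterion for control of fusion}

We need the following pushing up theorem. It is due to Baumann \cite{Ba} for $SL_2(q)$, and is a special case of the local $C(G,T)$-theorem \cite{BHS}.

\begin{Thm}\label{t:push}
Let $L$ be a rank one group with Sylow subgroup $T$, such that $P=O_2(L)$ contains $C_L(P)$. Assume that no nontrivial characteristic subgroup of $T$ is normal in $L$. Then $L/P\cong SL_2(q)$, the group $V=[P,O^2(L)]$ is elementary abelian and central in $P$, and $V/C_V(L)$ is a natural module for $L/P$.
\end{Thm}

\begin{Prop}\label{p:control}
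Let $\calg\subseteq\calf$ be a fusion subsystem over $S$, not necessarily saturated, which satisfies these conditions.
\begin{itemize}
\item[(i)] It contains each morphism whose domain has finite index in $S$.
\item[(ii)] It contains $\autf(Q)$ for each $Q\in\calf^{cr}$ with $|S:N_S(Q)|$ finite.
\item[(iii)] For $Q\in\calf^{cr}$, if it contains $\autf(Q)$ and each morphism whose domain $D$ has $|N_S(Q)|/|D|$ finite, then it contains $N_\calf(Q)$.
\end{itemize}
Then $\calg=\calf$.
\end{Prop}

\begin{proof}
Assume not, and choose $Q\in\calf^{cr}$ with $N_\calf(Q)\nsubseteq\calg$ such that $T=N_S(Q)$ has maximal order.

\step1 Call $D\le S$ \emph{large} if $|T|/|D|$ is finite. If $E\in\calf^{cr}$ is large, then either $|N_S(E)|>|T|$, or $N_S(E)/E$ is finite. In the second case $|S:E|$ is finite by Lemma \ref{l:closed}. In both cases $\autf(E)\subseteq\calg$. So by (F1), each morphism with large domain lies in $\calg$. Together with (F5), this shows that
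\begin{equation}\label{e:bigger}
N_\calf(P)\subseteq\calg\quad\text{whenever $P$ is centric and }|N_S(P)|>|T|.
\end{equation}

By (iii), $\autf(Q)\nsubseteq\calg$, and so $|S:T|$ is infinite by (ii). The group $M(Q)$ is generated by its minimal parabolics and the normalizer of the large subgroup $T_0$. So there is a rank one local group $L$, with Sylow subgroup $T_L$ of order at least $|T_0|$, such that $P=O_2(L)$ is centric and $\Aut_L(P)\nsubseteq\calg$. Among all such groups with a given quotient $L/P$, choose one with $|P|$ maximal.

\step2 Since $N_S(P)$ is large, we can assume by (F2) that $P$ is fully normalized. By \eqref{e:bigger}, $|N_S(P)|\le|T|$. So by Lemma \ref{l:uniq}, we can replace $L$ by the preimage of $\Aut_L(P)$ in $M=M(P)$, which is a normal subgroup. Let $P'$ be the Sylow subgroup $N_S(P)\cap C_M(L/P)$ of $C_M(L/P)$. Then $LP'$ is another group as in Step 1, with $O_2(LP')=P'$. Thus $P'=P$, and $C_M(L/P)/P$ has odd order.

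It follows that $O_2(M)=P$ and $L=M^0P$. So $P$ is radical, and $P$ and $N_S(P)$ are closed. An element of $\cl(T_L)$ which normalizes $T_L$ lies in $N_S(P)$, and stabilizes the upper central series of $T_L$. So it lies in $O_2(N_M(T_L))$, which is $T_L$ by \eqref{e:T0}. Hence $T_L$ is closed. Set $T_1=N_S(T_L)$. By Lemma \ref{l:closed}(b), $|T_1:T_L|$ is infinite, and therefore so is $|T_1|/|T|$.

Let $Q_1$ be the largest subgroup of $P$ which is normal in both $L$ and $T_1$, and set $K=O^2(L)$.

\step3 Assume $[P,K]\le Q_1$. Then $K$ acts nontrivially on $Q_1$, so $C_M(Q_1)$ centralizes $L/P$. Hence each $2$-element of $\autf(P)$ which centralizes $Q_1$ is inner. Since $P$ is centric, this implies $C_S(\chi(Q_1))\le\chi(P)$ for all $\chi\in\Hom_\calf(P,S)$. In particular $C_S(Q_1)=C_P(Q_1)$ is normal in $L$ and $T_1$, and so lies in $Q_1$. Taking $\chi(Q_1)$ fully normalized, we see that $Q_1$ is centric. Then $\Aut_L(P)\subseteq N_\calf(Q_1)\subseteq\calg$ by \eqref{e:bigger}, a contradiction.

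\step4 So $[P,K]\nleq Q_1$. In this step we work modulo $Q_1$. No nontrivial characteristic subgroup of $T_L$ is then normal in $L$, and Theorem \ref{t:push} applies to $L/O_{2'}(L)$. Set $V=[P,K]$, so that $P=C_{T_L}(V)$. The group $\gen{V^{T_1}}$ is not contained in $P$, since otherwise it would be normal in $L$ and in $T_1$. Choose $x\in T_1$ with $[V,V^x]\ne1$.

Each element of $T_L\smallsetminus P$ has centralizer of index at least $q=|T_L:P|$ in $V$. So $T_L=VP^x$, and by symmetry $T_L=V^xP$. Set $C=P\cap P^x$. Then $P=VC$ and $P^x=V^xC$, and hence $\Phi(P)=\Phi(C)=\Phi(P^x)$. The subgroup $\Phi(P)\cap V$ is $L$-invariant and proper in $V$, so it lies in $C_V(L)$. An element of $T_L$ outside $P\cup P^x$ has the form $vac$, where $v\in V\smallsetminus P^x$, $a\in V^x\smallsetminus P$, and $c\in C$. Its square is $[v,a]$ modulo $\Phi(P)$. Also $[v,a]\notin C_V(L)$, since $V\cap P^x$ has index $q$ in $V$ and so is the preimage of the fixed space of $a$ on the natural module. Thus each involution of $T_L/\Phi(P)$ lies in $P/\Phi(P)$ or $P^x/\Phi(P)$.

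It follows that if $y\in T_1$ and $[V,V^y]\ne1$, then $P^y=P^x$, because $P^y/\Phi(P)$ is elementary abelian. By symmetry, $V^x$ lies in each $T_1$-conjugate of $P$ other than $P$. So none of these conjugates contains the intersection of the others. They are closed subgroups of $S$, and hence there are only finitely many of them. Thus $N_{T_1}(P)$ has finite index in $T_1$, and $|N_S(P)|>|T|$. This contradicts Step 2.
\end{proof}

\section{A common Borel subgroup}\label{s:nodes}

A \emph{node} is a subgroup $Q=O_2(L)$, where $L$ is a rank one local group with Sylow subgroup $U$. The group $A$ permutes the nodes. By Lemma \ref{l:uniq}, $\Aut_L(Q)$ depends only on $Q$; it is the normal closure of $\Aut_U(Q)$ in $\autf(Q)$. By Lemma \ref{l:closed}(a), applied in $U$, each node is closed in $U$.

We next make a definite choice of $L$. By (F2) and Proposition \ref{p:U}, each $A$-orbit of nodes contains a fully normalized subgroup $Q$. Set $M=M(Q)$ and $L_Q=M^U$. This group also induces the normal closure of $\Aut_U(Q)$ on $Q$, and $C_{L_Q}(Q)=Z(Q)$. So $L_Q$ is a rank one local group with $O_2(L_Q)=Q$.

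The stabilizer $A_Q$ of $Q$ in $A$ is induced by $N_M(U)$. To see this, fix $a\in A_Q$, and choose $m\in M$ which agrees with $a$ on $Q$. Then $m$ normalizes $U$, the preimage of $\Aut_U(Q)$ in $L_Q$. The elements of $A_Q$ which centralize $Q$ form a normal $2$-subgroup, and so lie in the Sylow subgroup $\Aut_{N_S(Q)}(U)$. Thus $a\in\Aut_M(U)$.

In particular, $A_Q$ preserves $\calf_U(L_Q)$. It normalizes the cyclic group $H_Q=\Out_{L_Q}(U)\le\outf(U)$, and acts on it by field automorphisms. We transport $M$, $L_Q$, and $H_Q$ to the other nodes in the orbit using $A$. Thus $A$ permutes the fusion systems $\calf_U(L_Q)$ and the groups $H_Q$. For any rank one local group $L$ with Sylow subgroup $U$ and $O_2(L)=Q$, the Bruhat decomposition shows that
\begin{equation}\label{e:anyL}
\calf_U(L)\subseteq\gen{\calf_U(L_Q),A}.
\end{equation}
Set $V_Q=U/Q\Phi(U)$. Note that weights on quotients of $U$ depend only on the outer action.

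\begin{Lem}\label{l:orbit}
Each $A$-orbit of nodes is finite.
\end{Lem}

\begin{proof}
Let $Q$ be a node, with $L_Q/Q$ defined over $\F_q$, $q=2^r$. The intersection $Q_\infty$ of the nodes in its orbit is an intersection of finitely many of them, since they are closed. So the Frattini quotient $V$ of $\bar U=U/Q_\infty$ has dimension at most $Cr$ for some finite $C$. Apply Lemma \ref{l:lin}(b) to $V$ and the image $\bar A$ of $A$ in $\Out(\bar U)$. We get an abelian subgroup $A_0\nsg\bar A$ which contains the image of a subgroup $H_0$ of small index in $H_Q$. Set $D_0=D\cap H_0$.

By Lemma \ref{l:wt}(a), $Q/Q_\infty$ is the smallest $D_0$-invariant normal subgroup of $\bar U$ such that all weights on the quotient are positive. So it is normalized by $A_0$. Since $A_0\nsg\bar A$, the same holds for each $Q'$ in the orbit, and the $V_{Q'}$ are irreducible $A_0$-quotients of $V$, of dimension at least $r$. If $V_{Q'}\cong V_Q$, then all weights of $D_0$ on $U/Q'$ are positive, so $Q\le Q'$ and $Q=Q'$. Thus the $V_{Q'}$ are pairwise nonisomorphic, and there are at most $C$ of them.
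\end{proof}

\begin{Prop}\label{p:torus}
The groups $H_Q$ generate an abelian normal subgroup of odd order in $\outf(U)$ which normalizes each node. For distinct nodes $Q$ and $Q'$, its modules $V_Q$ and $V_{Q'}$ are irreducible and nonisomorphic, and $QQ'=U$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:orbit}, there are subgroups $H_0\le H_Q$ and $H_0'\le H_{Q'}$ of finite index which normalize $Q'$ and $Q$, respectively. They normalize $H_{Q'}$ and $H_Q$, so $[H_0,H_0']\le H_Q\cap H_{Q'}$. Hence $[H_0,h,h]=1$ for $h\in H_0'$.

Now $H_Q$ is cyclic of order $2^s-1$ or $(2^s-1)/3$, where $s$ is infinite, and $h$ acts on it by an automorphism of odd order of $\F_{2^s}$. If that is nontrivial, then some power of $h$ acts by $x\mapsto x^{2^f}$ with $1\le f\le s/3$. Then $(2^f-1)^2$ annihilates $H_0$, which is impossible since $|H_0|>2^{2s/3}$. So $H_0'$ centralizes $H_Q$.

By Lemma \ref{l:wt}(a), the whole group $H_Q$ therefore normalizes $Q'$. It acts on $H_{Q'}$ by field automorphisms which fix the subgroup $H_0'$ of finite index, and hence acts trivially. This proves the first statement.

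If $V_Q\cong V_{Q'}$, then Lemma \ref{l:wt}(a) gives $Q\le Q'$ and $Q'\le Q$. Finally, $U/QQ'\Phi(U)$ is a quotient of both modules, and so is trivial if $Q\ne Q'$.
\end{proof}

Write the nodes as $Q_i$ for $i\in I$, and set $L_i=L_{Q_i}$, $K_i=O^2(L_i)$, and $V_i=V_{Q_i}$. Lift the group of Proposition \ref{p:torus} to a subgroup $H\le A$ of odd order, and set $B=U\rtimes H$. For each $i$, choose a subgroup $\widetilde H$ of odd order in $N_M(U)$ which induces $H$, where $M$ is the group used to define $L_i$. Set
\[ P_i=L_i\widetilde H/O_{2'}(L_i\widetilde H). \]
Then $L_i\nsg P_i$, $C_{P_i}(Q_i)\le Q_i$, and we can identify $N_{P_i}(U)$ with $B$. Set $H_i=H\cap L_i$; these groups generate $H$. Since $H$ centralizes $H_i$, it induces inner-diagonal automorphisms on $L_i/Q_i$. By Lemma \ref{l:wt}(b), $R_i=K_i\cap U$ is equal to $[U,H_i]$.

By the Frattini argument, there is a $2$-element $n_i\in K_i$ which normalizes $H$ and represents the Weyl reflection in $L_i/Q_i$. Set $\widehat H=N_B(H)=H\times C_U(H)$. Since $C_U(H)\le Q_i$, the element $n_i$ normalizes $\widehat H$. Also $n_i^2\in C_U(H)$, $[H,n_i]\le H_i$, and $B\cap n_iBn_i^{-1}=Q_iH$.

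\section{Construction of a finite group}\label{s:G}

\subsection{Rank two}

The rank of a central product is the sum of the ranks of its factors. We start with a remark about a group $X$ of large Lie type and rank two, with Weyl group of order $2m$. Let $n_1,n_2$ be involutions which normalize a Cartan subgroup, represent the simple reflections, and lie in $O^2$ of the respective minimal parabolics. Then
\begin{equation}\label{e:braid}
(n_1n_2)^m=1.
\end{equation}
To see this, we can assume by (L1) that $X$ is universal. Its Cartan subgroup is then the direct product $H_1\times H_2$ of those of the two minimal parabolics. The element $(n_1n_2)^m$ lies in this group and is inverted by $n_1$ and $n_2$, so it lies in $H_1\cap H_2=1$.

\begin{Prop}\label{p:rank2}
For $i\ne j$, let $N_{ij}$ be the largest subgroup of $B$ normal in $P_i$ and $P_j$, and set $Q_{ij}=U\cap N_{ij}$. The amalgam $P_i\ge B\le P_j$ embeds in a group $P_{ij}$ with the following properties. The quotient $P_{ij}/N_{ij}$ is the product of the image of $H$ with a normal subgroup $X$ of large Lie type and rank two. The group $U/Q_{ij}$ is a Sylow subgroup of $X$, and the images of $L_i$ and $L_j$ are its minimal parabolics. If the Weyl group of $X$ has order $2m_{ij}$, then $(n_in_j)^{m_{ij}}\in\widehat H$.
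\end{Prop}

\begin{proof}
Set $\Gamma=P_i*_BP_j$ and $N=N_{ij}$.

\step1 We first find a quotient $XH$ of $\Gamma/N$, with $X$ as described, in which $P_i/N$ and $P_j/N$ embed.

Assume $K_i$ centralizes $Q_i/Q_{ij}$. Since $Q_iQ_j=U$, the group $H_i$ centralizes $U/Q_j$, and hence $L_j/Q_j$. So $Q_jH_i$ and $O^2(Q_jH_i)=R_iH_i$ are normal in $P_j$. By (L1), $R_iQ_{ij}/Q_{ij}\cong U/Q_i$. The action of $P_j$ on the Frattini quotient $V_i$ of this group commutes with the irreducible action of $H_i$, so the perfect group $K_j$ acts trivially. Thus $H_j$ centralizes $L_i/Q_i$, and $R_j\le Q_i$. We can therefore extend the action of $B$ on $P_i/B\times P_j/B$ to $\Gamma$, by letting $K_i$ act naturally on the first factor and trivially on the second, and $K_j$ the other way round. The image of $\Gamma$ is as required, where $X$ is a product of two simple groups of rank one. The same applies with $i$ and $j$ exchanged.

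Now assume that neither $K_i$ centralizes $Q_i/Q_{ij}$, nor $K_j$ centralizes $Q_j/Q_{ij}$. Then the centralizer of $Q_iN/N$ in $P_i$ lies in $Q_iC_H(L_i/Q_i)$. An element $h\in H$ in this centralizer acts trivially on $U/Q_{ij}$, and hence on $L_i/Q_{ij}$ and $L_j/Q_{ij}$. So $h\in N$. Thus $P_i/N$ contains the centralizer of its $O_2$ inside that $O_2$, as does $P_j/N$. This means that $\Gamma/N$ is a group with a weak BN-pair of rank two. By \cite[Theorem A]{DS}, apart from exceptions over small fields, its amalgam is that of the two minimal parabolic subgroups in an almost simple group with socle
\[ X=PSL_3(q),\ Sp_4(q),\ PSU_4(q),\ PSU_5(q),\ G_2(q),\ {}^3\!D_4(q),\text{ or }{}^2\!F_4(q). \]
This finishes Step 1.

Let $R$ be the kernel of $\Gamma\to XH$, and set $m=m_{ij}$ and $g=(n_in_j)^m$. We have $C_U(H)\le Q_{ij}$ by (L4), so $g\in R$ by \eqref{e:braid}. A group with a BN-pair of rank two is the amalgamated product of its two minimal parabolic subgroups and its monomial subgroup \cite[13.3]{T1}. So $R$ is the normal closure of $N$ and $g$.

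\step2 We claim that $g$ induces an inner automorphism on $Q_{ij}$. After applying an element of $A$, we can assume $Q_{ij}$ is fully normalized. By Proposition \ref{p:MU}, applied to $M=M(Q_{ij})$, the images of $L_i$ and $L_j$ in $\outf(Q_{ij})$ lie in that of $M^U$ and contain a Sylow subgroup of it. Let $Y$ be the group they generate. By (L2), $Y/O_2(Y)$ is of large Lie type.

Assume $K_i$ and $K_j$ both have nontrivial image in $Y$. Then the preimage of $O_2(Y)$ in $U$ is normal in $P_i$ and $P_j$, and so equals $Q_{ij}$. Thus $Y$ is of large Lie type, with Sylow subgroup $U/Q_{ij}$, and is generated by two minimal parabolics. In such a group, $|U:Q_{ij}|=(|U:Q_i|\,|U:Q_j|)^{m'/2}$, where $2m'$ is the order of the Weyl group. So $m'=m$, and $g$ has trivial image by \eqref{e:braid}.

Otherwise, say $K_i$ has trivial image. Then $g$ has the same image as $n_j^m$, which is trivial if $m$ is even. If $m=3$, then $R_i\nleq Q_j$, so $K_j$ also has trivial image. This proves the claim.

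\step3 Set $C=C_R(Q_{ij})$ and $Z=C\cap N$. By Step 2, $R=NC$. Elements of $N\cap H$ centralize $U/Q_{ij}$, and $H$ acts faithfully on $U$, so $Z=Z(Q_{ij})$. This is central in $C$. The group $C/Z\cong R/N$ is the fundamental group of the building of $X$. It is free, and its abelianization $\mathrm{St}$ is the Steinberg module, which is free over $\mathbb Z[U/Q_{ij}]$.

So the retractions $C\to Z$ form a nonempty torsor under $\Hom(\mathrm{St},Z)$. The action of $\Gamma$ on this torsor factors through $\Gamma/CQ_{ij}$, which is an extension of a group of odd order by $XH$, with Sylow subgroup $U/Q_{ij}$. Hence $H^1(\Gamma/CQ_{ij};\Hom(\mathrm{St},Z))=0$, and there is a $\Gamma$-equivariant retraction. Let $P_{ij}$ be the quotient of $\Gamma$ by its kernel. Then $P_i$ and $P_j$ embed in $P_{ij}$, and $P_{ij}/N\cong XH$. The image of $g$ lies in $N$ and normalizes $H$, so it lies in $\widehat H$.
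\end{proof}

\subsection{Arbitrary rank}

The next construction is a variant of Tits's construction of groups with a BN-pair \cite{T2}; the induction which proves \eqref{e:full} is of the kind used by Niles \cite{N}. Let $U_\infty$ be the largest subgroup of $U$ which is normal in all of the $L_i$. It is $A$-invariant.

\begin{Prop}\label{p:G}
If $U_\infty=1$, then $U$ is a Sylow $2$-subgroup of a direct product $G$ of simple groups of Lie type in characteristic $2$, and $\calf_U(G)$ is generated by the $\calf_U(L_i)$.
\end{Prop}

\begin{proof}
We work in each coordinate of the ultraproduct, where $I$ and $U$ are finite. Let $W$ be the Coxeter group with generators $s_i$ and matrix $(m_{ij})$. For $J\subseteq I$ with one or two elements, let $P_J$ and $Q_J$ be the groups defined above. Then $P_J$ has a BN-pair with Borel subgroup $B$ and Weyl group $W_J$. For $v\in W_J$, the product $n_v$ of the $n_i$ along a reduced word is well defined modulo $\widehat H$. Call $w\in W$ \emph{$J$-reduced} if it is the shortest element of $W_Jw$.

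\step1 Define subgroups $\widehat H\le B_w\le B$ by setting $B_1=B$, and
\[ B_{s_iw}=B\cap n_iB_wn_i^{-1}\qquad\text{when }s_iw>w. \]
In a group with a BN-pair, $B\cap n_vBn_v^{-1}\le n_iBn_i^{-1}$ whenever $s_iv<v$. So if $w$ is $J$-reduced and $v\in W_J$, the recursion along any reduced word for $v$ gives
\begin{equation}\label{e:Bvw}
B_{vw}=B\cap n_vB_wn_v^{-1}\qquad\text{in }P_J.
\end{equation}
Hence the recursion is compatible with braid moves, and $B_w$ depends only on $w$. We claim that
\begin{equation}\label{e:full}
B_wQ_J=B\qquad\text{whenever $w$ is $J$-reduced.}
\end{equation}

For a given $w$, the case $J=\{i,j\}$ follows from the cases $\{i\}$ and $\{j\}$. Indeed, the Frattini quotient of $U/Q_{ij}$ is $V_i\oplus V_j$ by (L2). The image of $U\cap B_w$ is an $H$-submodule which maps onto both summands, and so is everything by Proposition \ref{p:torus}. Now assume $s_iw>w\ne1$. Choose $j$ with $s_jw<w$, and write $w=vw'$, where $v\in W_{\{i,j\}}$ and $w'$ is $\{i,j\}$-reduced. By induction on length, $B_{w'}Q_{ij}=B$. So by \eqref{e:Bvw}, $B_wQ_{ij}=B\cap n_vBn_v^{-1}$. Since $s_iv>v$, this group covers $B/Q_i$. This proves \eqref{e:full}.

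In particular $|B_{s_iw}|=|B_w|/|U:Q_i|$ when $s_iw>w$. So lengths in $W$ are bounded, and $W$ is finite.

\step2 Let $\Omega$ be the $B$-set $\coprod_{w\in W}B/B_w$, with base points $x_w$. If $w$ is $J$-reduced, then by \eqref{e:full}, the $B$-orbits on $P_J/B_w$ are represented by the cosets $n_vB_w$ for $v\in W_J$. Their stabilizers are the $B_{vw}$ by \eqref{e:Bvw}. So there is a unique isomorphism of $B$-sets
\[ P_J/B_w\xrightarrow{\ \cong\ }\bigcup_{v\in W_J}Bx_{vw},\qquad n_vB_w\mapsto x_{vw}. \]
These extend the action of $B$ on $\Omega$ to $P_J$, in such a way that $n_ix_w=x_{s_iw}$ for all $i\in J$ and $w\in W$.

For $s_iw>w$, both the action of $P_i$ and that of $P_{ij}$ make $Bx_w\cup Bx_{s_iw}$ into a $P_i$-orbit, in which $x_w$ has stabilizer $B_w$ and $n_ix_w=x_{s_iw}$. So the two actions of $P_i$ agree. The kernel of the action of $B$ is normal in each $P_i$. It meets $U$ trivially since $U_\infty=1$, and so is trivial.

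\step3 Let $G$ be the group of permutations of $\Omega$ generated by the $P_i$, or equivalently by the $L_i$. By Step 2, the $n_i$ satisfy the braid relations in $G$ modulo $\widehat H$. So $n_w$ is defined modulo $\widehat H$ for all $w\in W$, and $B_w\le n_wBn_w^{-1}$. If $s_iw>w$, then $P_i=B\cup Bn_iB_w$ by \eqref{e:full}, and hence
\[ P_in_{s_iw}B=P_in_wB=Bn_wB\cup Bn_{s_iw}B. \]
Thus $G=\bigcup_wBn_wB$. Since $n_wx_1=x_w$, the stabilizer of $x_1$ is $B$, and $B\cap n_wBn_w^{-1}=B_w$. So $G$ has a BN-pair with Weyl group $W$, and $\Omega$ is the set of chambers of its building. The number $|\Omega|=1+\sum_{w\ne1}|B:B_w|$ is odd, so $U$ is a Sylow $2$-subgroup of $G$.

For the longest element $w_0$, the group $U\cap B_{w_0}$ lies in each $Q_i$. So it fixes all chambers adjacent to $x_1$, as well as the opposite chamber $x_{w_0}$, and is trivial by \cite[4.1.1]{T1}. Thus the BN-pair is split. Now apply to each irreducible factor the classification of finite split BN-pairs: \cite[\S11]{T1} in rank at least three and \cite{FS} in rank two, the factors of rank one being known already. Since $G$ is faithful on $\Omega$ and generated by $2$-elements, it is a direct product of simple groups of Lie type in characteristic $2$.

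Finally, if $P\le U$ and $n_w^{-1}Pn_w\le U$, then $P\le B_w$. By the recursion defining $B_w$, conjugation by $n_w^{-1}$ on $P$ is a composite of morphisms in the $\calf_U(L_i)$. Since $H=\gen{H_i}$, these systems generate $\calf_U(G)$.
\end{proof}

\section{Proofs of the main theorems}\label{s:end}

It remains to apply Proposition \ref{p:control} twice: first to show that $U_\infty=1$, and then to show that $\calf_U(G)$ is normal in $\calf$.

\begin{Lem}\label{l:core}
We have $U_\infty=1$.
\end{Lem}

\begin{proof}
Set $Z=Z(U_\infty)$. Let $\calg$ consist of those morphisms $\varphi\in\Hom_\calf(P,P')$ for which $\varphi(P\cap Z)=\varphi(P)\cap Z$. We check the conditions in Proposition \ref{p:control}. Condition (i) holds by Proposition \ref{p:U}, since $Z$ is $A$-invariant.

For $Q$ as in (ii), $M=M(Q)$ is generated by $N_M(U)$ and the minimal parabolics of $M^U$, by Proposition \ref{p:MU}. If $L$ is one of the latter, then $O_2(L)$ is a node, and $L$ acts on it as the corresponding $L_i$ does. So $Z\nsg M$, and (ii) holds.

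For $Q$ as in (iii), the subgroup $Q\cap Z$ is $\autf(Q)$-invariant, and $N_Z(Q)$ stabilizes the series $1\le Q\cap Z\le Q$. So $Z\le Q$ by (F3), and $N_\calf(Q)\subseteq\calg$.

Thus $Z$ is strongly closed in $\calf$. Being abelian, it is normal in $\calf$ \cite[Corollary I.4.7]{AKO}. Since $O_2(\calf)=1$, we get $Z=1$ and $U_\infty=1$.
\end{proof}

Let $G$ be as in Proposition \ref{p:G}, and set $\calf_0=\calf_U(G)\subseteq\calf$. This subsystem is $A$-invariant, since $A$ permutes the $\calf_U(L_i)$. So each morphism in $\calf_1=\gen{\calf_0,A}$ is the composite of one in $\calf_0$ with the restriction of an element of $A$.

\begin{Prop}\label{p:normal}
The subsystem $\calf_0$ is normal in $\calf$.
\end{Prop}

\begin{proof}
Let $\calg$ consist of those morphisms $\varphi\in\Hom_\calf(P,P')$ for which $\varphi(P\cap U)=\varphi(P)\cap U$ and $\varphi|_{P\cap U}\in\calf_1$. This is a fusion subsystem over $S$. We first show that $\calg=\calf$.

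\step1 Condition (i) in Proposition \ref{p:control} holds by Proposition \ref{p:U}. If $M$ and $T$ are as in Proposition \ref{p:MU}, then $U=T\cap M^U$ and $M=M^UN_M(U)$. Also $\calf_U(M^U)\subseteq\calf_1$ by (L2) and \eqref{e:anyL}. Hence $\calf_T(M)\subseteq\calg$. In particular, condition (ii) holds.

\step2 Let $Q$ be as in condition (iii), and set $Q_1=Q\cap U$. Then $N_S(Q)\le N_S(Q_1)$ and $N_\calf(Q)\subseteq N_\calf(Q_1)$. Morphisms defined on $N_S(Q_1)$ lie in $\calg$, so by (F2) we can assume that $Q_1$ is fully normalized in $\calf$. We claim that $Q_1\nsg U$ and $C_U(Q_1)\le Q_1$.

Let $Q'$ be $\calf_0$-conjugate to $Q_1$ and fully normalized in $\calf_0$. Then $|N_S(Q')|\ge|N_U(Q_1)|\ge|N_S(Q)|/|S:U|$. So a morphism $N_S(Q')\to N_S(Q_1)$ given by (F2) lies in $\calg$, and sends $N_U(Q')$ into $N_U(Q_1)$. Thus $Q_1$ is fully normalized in $\calf_0$.

Set $O=O_2(\Aut_{\calf_0}(Q_1))$ and $X=\{x\in N_U(Q_1)\mid c_x\in O\}$. Since $\autf(Q)\subseteq\calg$, the elements of $\autf(Q)$ which centralize $Q/Q_1$ and restrict to elements of $O$ form a normal $2$-subgroup. It contains $c_x$ for each $x\in N_X(Q)$. So $X\le Q$ by (F3), and $X=Q_1$. Hence $C_U(Q_1)\le Q_1$ and $O_2(N_G(Q_1))=Q_1$. By the Borel--Tits theorem, $Q_1$ is $G$-conjugate to a normal subgroup of $U$. Since it is fully normalized in $\calf_0$, it is normal in $U$.

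\step3 We now show $N_\calf(Q_1)\subseteq\calg$. Set $M=M(Q_1)$ and $T=N_S(Q_1)$, and let $\varphi\colon P\to T$ be a morphism with $Q_1\le P$ and $\varphi(Q_1)=Q_1$. Choose $m\in M$ which agrees with $\varphi$ on $Q_1$. Then $c_m(P)\le TC_M(Q_1)$, so by Sylow's theorem we can arrange that $c_m(P)\le T$. By Step 1, $c_m|_P\in\calg$. The morphism $\varphi c_m^{-1}$ is the identity on $Q_1$, so it lies in the saturated fusion system $\cale=N_\calf^K(Q_1)$ over $T$, where $K=\Aut_S(Q_1)$. It thus suffices to prove $\cale\subseteq\calg$.

Fix $D\in\cale^{cr}$; then $Q_1\le D$. The group $O^2(\Aut_\cale(D))$ centralizes $Q_1$, and hence also $D/C_D(Q_1)$. So it acts on $C_D(Q_1)/Z(Q_1)$ with kernel a $2$-group, and this section is finite since $C_U(Q_1)=Z(Q_1)$. As $O_2(\Out_\cale(D))=1$, it follows that $O^2(\Out_\cale(D))$ is finite, and then that $\Out_\cale(D)$ is finite. By Lemma \ref{l:closed}, $D$ has finite index in $T$, and hence in $S$. So $\cale\subseteq\calg$ by (F1) and condition (i). This proves condition (iii).

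\step4 By Proposition \ref{p:control}, $\calg=\calf$. Thus $U$ is strongly closed, and $\calf_0$ satisfies the invariance and Frattini conditions. In other words, $\calf_0$ is weakly normal in $\calf$, or normal in the sense of \cite{AOV1}. By Craven's theorem \cite[Theorem A]{Cr}, $O^{2'}(\calf_0)$ is normal in $\calf$. This subsystem contains each $\Aut_{L_i}(Q_i)$. Since $Q_i$ is $\calf_0$-centric, the extension axiom shows that it contains each $H_i$. So $O^{2'}(\calf_0)=\calf_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
The index $|S:U|$ is a standard integer $m$. By Propositions \ref{p:G} and \ref{p:normal} and \L o\'s's theorem, for almost all $\nu$, the system $\calf_\nu$ has a normal subsystem of the required form over a subgroup of index $m$. For $\nu\ge m$, this contradicts the choice of $\calf_\nu$.
\end{proof}

We now return to finite groups in the usual sense.

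\begin{proof}[Proof of Theorem \ref{ThA}]
Take $N\ge2$ as in Theorem \ref{ThB}. Let $\calf$ be simple over $S$, where $S$ has degree at most $n$ and $|S|>N$. Then $O_2(\calf)=1$. The normal subsystem $\calf_U(G)$ is nontrivial, so it is equal to $\calf$. Each simple factor of $G$ defines a nontrivial normal subsystem, and hence $G$ is simple. The last statement follows since there are only finitely many fusion systems over groups of order at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
By Theorem \ref{ThA}, the simple exotic fusion systems over groups of degree at most $n$ form a finite list. If $\calf$ is exotic, then it has an exotic component $\mathcal C$ by \cite[Corollary B]{BMOR}. If $O_2(\calf)=1$, then $Z(\mathcal C)\le O_2(\calf)$ is trivial, so $\mathcal C$ is simple. It is defined over a subgroup of a group of degree at most $n$, and so it is on the list.
\end{proof}

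\end{document}
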